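# The Logic of Hypergraph Language Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a hypergraph language model, formulae of first-order multiplicative intuitionistic linear logic MILL1 denote sets of hypergraphs, and multiplicative conjunction denotes parallel composition. Pshenitsyn introduced these models, proved MILL1 sound and its universal-implicative fragment complete for them, and asked whether the whole logic is complete. This paper determines the logic of these models.

In the first part, we show that MILL1 is incomplete and that the gap is large: validity is decidable but co2NEXPTIME-complete, whereas derivability is in NP. We characterise the valid sequents by distribution laws for the universal quantifier and by a terminating tableau calculus. Decidability persists in the presence of additive conjunction and disjunction.

In the second part, we find all sets of connectives for which MILL1 is complete. The maximal ones are $\{\multimap,\forall\}$ and $\{\otimes,\multimap,\exists\}$. In particular, we obtain a commutative counterpart of Pentus's completeness theorem: multiplicative intuitionistic linear logic is complete for multiset languages.

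## 1 Introduction

Language semantics reads formulae of a substructural logic as sets of concrete objects, product as elementwise composition, and implication as its residual. For the Lambek calculus, the objects are words. Buszkowski [2] proved completeness of the product-free calculus by a canonical model. Product is much harder, because every word in the interpretation of $A\cdot B$ has to be cut into two actual pieces, and a word has only finitely many factorisations. Completeness of the full calculus is a celebrated theorem of Pentus [15].

The logic MILL1 contains the Lambek calculus and several of its extensions [12, 14]. Pshenitsyn [16] related it to hypergraph languages in two ways. One is through grammars, and this line was continued by Moot [13]. The other is semantic. A *hypergraph language model* interprets $\otimes$ by the parallel composition of HR-algebras [5], interprets the quantifiers by unions and intersections, and requires substitution of variables to agree with renaming and fusion of external nodes. The counterpart of Buszkowski's theorem is proved in [16]. The counterpart of Pentus's theorem, completeness of all of MILL1, is left there as an open problem.

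The answer turns out to be negative. For example, $\forall x\exists y\,p(x,y)\vdash\exists w\,p(w,w)$ is true in every hypergraph language model, although it is not even classically valid. One then wants to know what the logic of these models is, whether it can be axiomatised at all, and where MILL1 suffices. We answer these questions as follows.

1. *A sequent is valid in hypergraph language models if and only if it is true in every powerset of a commutative monoid satisfying certain distribution laws for $\forall$. Validity is also captured by a terminating tableau calculus (Theorem 6).*
2. *Validity is decidable and co2NEXPTIME-complete (Theorem 15).* The lower bound holds in the language of MILL1, and the upper bound holds even with additive $\wedge$ and $\vee$. Hence no proof system with proofs of at most exponential size is complete for these models.
3. *MILL1 is complete for all sequents in which no negative $\otimes$ or $\exists$ depends on a negative $\forall$. This determines exactly which fragments are complete (Theorem 19).* A special case is completeness of propositional multiplicative intuitionistic linear logic, with product, for subsets of $\mathbb N^k$ (Corollary 20). We are not aware of a published proof of this case either.

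Closely related logics are undecidable. This is so for the theory of word languages with intersection and the unit [9], for powersets of commutative monoids with the exponential [11], and for the logic of bunched implications [7].

The main difficulty is the one Pentus faced. A countermodel over an arbitrary monoid may decompose an element in infinitely many ways, while a hypergraph has finitely many factors. We first reduce a countermodel to a finite tableau. We then represent its elements by hypergraphs with many copies of each hyperedge, and make all formulae true on hypergraphs that are far from the represented ones. A graded notion of distance ensures that far hypergraphs can always be cut into far pieces.

Several ingredients have precedents. Tableaux labelled by monoid elements are used in [8]. Making irrelevant elements satisfy everything is familiar from finite model constructions such as [10], and the idea of grading such elements by their defects goes back to [15]. The behaviour of $\forall$ in our models is that of the fresh-name quantifier of Gabbay and Pitts [6].

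## 2 Preliminaries

### 2.1 Hypergraphs

We follow [16]. Fix a countably infinite set $\mathrm{Var}$ of variables, which also serve as selectors. In a *typed alphabet* $T$, each label $a$ has a finite set $\mathrm{type}(a)$ of selectors.

A *hypergraph* $H$ over $T$ has finitely many nodes and hyperedges. Each hyperedge has a label $a$ and an attachment function from $\mathrm{type}(a)$ to nodes. There is also a function $ext_H$ from a finite set $\mathrm{type}(H)\subseteq\mathrm{Var}$ to nodes. We say that $x$ *names* the node $ext_H(x)$, and we call named nodes *external*. Finiteness of $\mathrm{type}(H)$ is standard for HR-algebras and is also used in the completeness proof of [16]. Hypergraphs are considered up to isomorphism.

The *parallel composition* $H_1/\!/H_2$ is the disjoint union of $H_1$ and $H_2$ in which nodes with a common name are fused. This operation makes the set $\mathcal H(T)$ of hypergraphs a commutative monoid, whose unit is the empty hypergraph $K_0$. For $g:\mathrm{Var}\to\mathrm{Var}$, the hypergraph $sub_g(H)$ is obtained by replacing each name $x$ with $g(x)$ and fusing nodes that now have a common name.

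### 2.2 First-Order Intuitionistic Linear Logic

Formulae are built from atoms $p(x_1,\dots,x_r)$ by $\otimes,\multimap,\wedge,\vee,\forall,\exists$. There are no function symbols and no propositional constants. MILL1 formulae are those without $\wedge$ and $\vee$. We use the standard sequent calculus for MILL1, in which cut is admissible [16, Section 2.2]. Capture-avoiding substitution is written $A[g]$. The size $|A|$ is the number of nodes in the syntax tree of $A$, an atom counting as one.

**Definition 1** ([16]). A *hypergraph language model* consists of a typed alphabet $T$ and a map $u$ from formulae to subsets of $\mathcal H(T)$ such that

1. $sub_g(u(A))\subseteq u(A[g])$ for all $g:\mathrm{Var}\to\mathrm{Var}$;
2. $u(A\otimes B)=u(A)/\!/u(B)$;
3. $u(A\multimap B)=\{H\mid H/\!/H'\in u(B)\text{ for all }H'\in u(A)\}$;
4. $u(\exists xA)=\bigcup_{y}u(A[y/x])$ and $u(\forall xA)=\bigcap_y u(A[y/x])$;
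5. $u(A\wedge B)=u(A)\cap u(B)$ and $u(A\vee B)=u(A)\cup u(B)$.

A sequent $A_1,\dots,A_r\vdash B$ is *true* if $u(A_1)/\!/\cdots/\!/u(A_r)\subseteq u(B)$. It is *valid* if it is true in all such models.

Item 5 is our addition. It does not affect which MILL1 sequents are valid: our countermodels are defined on all formulae, and our proofs of validity use only substitution instances of the subformulae at hand. All sequents derivable in MILL1 are valid [16].

By items 1, 3 and 4, a sequent is true exactly when $K_0\in u(S)$, where $S$ is the universal closure of $A_1\multimap\dots\multimap A_r\multimap B$. We therefore identify sequents with closed formulae $S$ whose quantifiers bind distinct variables. By a *subformula* we mean an occurrence. The formula $S$ itself is *positive*. Polarity is reversed on the left of $\multimap$ and preserved elsewhere.

## 3 Uniform Monoid Models

**Definition 2.** A *monoid model* consists of a commutative monoid $(M,+,0)$, a nonempty set $D$ of *parameters*, and sets $[\![p(\vec d)]\!]\subseteq M$ for $\vec d$ in $D$. Closed formulae with parameters are evaluated by items 2–5 of Definition 1, with $+$ in place of $/\!/$ and $D$ in place of $\mathrm{Var}$. A closed formula $S$ is *true* if $0\in[\![S]\!]$.

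A hypergraph language model is a monoid model with $D=\mathrm{Var}$. The next definition extracts what item 1 and finiteness of types add to this.

**Definition 3.** Let $F$ be a formula with parameters whose free variables are $\vec z=z_1,\dots,z_r$. A monoid model is *uniform at $F$* if the applicable inclusion holds:

$$
\begin{aligned}
[\![\forall\vec z\,F]\!]&\subseteq[\![\forall\vec z A]\!]+[\![\forall\vec z B]\!]&&\text{if }F=A\otimes B,\\
[\![\forall\vec z\,F]\!]&\subseteq[\![\forall\vec z A]\!]\cup[\![\forall\vec z B]\!]&&\text{if }F=A\vee B,\\
[\![\forall\vec z\,F]\!]&\subseteq[\![\exists y\forall\vec z A]\!]\cup\textstyle\bigcup_{i}[\![\forall\vec z A[z_i/y]]\!]&&\text{if }F=\exists yA.
\end{aligned}
$$

There is no condition for other $F$. The model is *uniform* if it is uniform at every $F$. It is *$S$-uniform* if it is uniform at every $F$ obtained from a negative subformula of $S$ by substituting parameters and variables for free variables.

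For $r=0$ the inclusions are trivial. Accordingly, call $S$ *tame* if no negative subformula of the form $A\otimes B$, $A\vee B$ or $\exists yA$ has a free variable that is bound by a negative $\forall$.

**Lemma 4.** *Hypergraph language models are uniform.*

*Proof.* Let $H\in u(\forall\vec zF)$. Rename $\vec z$ so that these variables lie outside $\mathrm{type}(H)$ and differ from the parameters of $F$. Then $H\in u(F)$. Item 1 gives the following principle: if $H'\in u(A)$ and $\mathrm{type}(H')$ avoids $\vec z$, then $H'\in u(\forall\vec zA)$. Indeed, substitutions that move only $\vec z$ do not change $H'$.

If $F=A\otimes B$, apply the principle to the two factors of $H$, whose types are contained in $\mathrm{type}(H)$. If $F=A\vee B$, apply it to the disjunct containing $H$. If $F=\exists yA$, apply it to $A[v/y]$ for a witness $v$, distinguishing whether or not $v$ is among $\vec z$. ∎

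**Example 5.** By Lemma 4, the following sequents are valid:

$$\forall x\,(p(x)\otimes q)\vdash(\forall x\,p(x))\otimes q,\qquad\qquad\forall x\exists y\,p(x,y)\vdash\exists w\,p(w,w).$$

For the second one, a hypergraph in the antecedent belongs to $u(\forall x\,p(x,x))$ or to $u(\exists y\forall x\,p(x,y))$, and both sets are contained in the succedent. Neither sequent is derivable. A cut-free derivation of the first would have to reach $p(v)\vdash\forall x\,p(x)$ for some $v$. The second fails in classical logic.

Our first main result says that uniformity is the only source of such sequents. Tableaux are defined in the next section.

**Theorem 6.** *For a closed formula $S$, the following are equivalent:*

1. *$S$ is false in some hypergraph language model;*
2. *$S$ is false in some uniform monoid model;*
3. *$S$ is false in some $S$-uniform monoid model;*
4. *$S$ has an open tableau.*

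*If $S$ is tame, they are also equivalent to $S$ being false in some monoid model.*

Lemma 4 gives $1\Rightarrow2$, and $2\Rightarrow3$ is trivial. Section 4.2 proves $3\Rightarrow4$ and the claim about tame formulae. Section 4.3 proves $4\Rightarrow1$.

## 4 Tableaux

Throughout this section, $S$ is fixed, $n=|S|$, and $X$ is the set of its bound variables.

### 4.1 The Calculus

A tableau is built in finitely many steps, which create places, transitions, constants and facts.

**Markings.** A *marking* is a finite multiset of places. Each place is either a *source* or one of the two *outputs* $\tau_0,\tau_1$ of a transition $\tau$. A transition has a nonempty *input* marking $in(\tau)$, consisting of older places. Let $\approx$ be the least congruence on markings with $\tau_0+\tau_1\approx in(\tau)$ for all $\tau$. Write $m\preceq m'$ if $m+m''\approx m'$ for some $m''$. Replacing $\tau_0+\tau_1$ by $in(\tau)$ terminates. It is also confluent, since different transitions have disjoint outputs. So every $m$ has a normal form $\hat m$.

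Each place has a positive *weight* and *rank*, and each constant has a rank. For a marking $m$, let $w(m)$ be its total weight and $\mathrm{rk}(m)$ its largest rank, with $\mathrm{rk}(0)=0$. The rules will ensure that $\mathrm{rk}(\tau_i)=\mathrm{rk}(in(\tau))$ and $w(\tau_0+\tau_1)<w(in(\tau))$. Hence the *height* $\mathrm{ht}(m)=\mathrm{rk}(m)+w(\hat m)$ is invariant under $\approx$, and

$$\mathrm{ht}(m+y)\ge\mathrm{ht}(y)+w(m).\tag{1}$$

**Facts.** Besides constants, we have infinitely many *generic names*, or simply *names*. An *environment* for a subformula $A$ maps its free variables to constants and names. Environments are restricted to subformulae without mention, and those differing by a renaming of names are identified.

A *fact* is a triple $(m,A,\eta)$ with $A$ negative. It is meant to say that $m$ belongs to $A[\eta]$ for all values of the names. Let $\mathrm{Vis}(y)$, the set of constants *visible* at $y$, consist of the constants occurring in facts $(m,A,\eta)$ with $m\preceq y$. Let $\eta^y$ be obtained from $\eta$ by replacing the constants outside $\mathrm{Vis}(y)$ with distinct unused names. A *$y$-specialisation* of $\eta$ is obtained by substituting, for the names of $\eta$, arbitrary names, constants of $\eta$, or constants from $\mathrm{Vis}(y)$.

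**Rules.** Some markings are *active*. Initially there are no places, and only $0$ is active. Each rule may be applied once to the same data.

- **(src)** Let $y$ be active and in normal form. Let $A=B\multimap C$ be positive, with $\mathrm{ht}(y)+|A|\le n$. Let $\eta$ be an environment for $A$ whose constants lie in $\mathrm{Vis}(y)$. Create *two* sources *for* $(y,A,\eta)$, each of rank $\mathrm{rk}(y)+1$ and weight $|B|$. For each such source $c$, obtain $\eta_c$ from $\eta$ by replacing its names with distinct new constants of rank $\mathrm{rk}(c)$, and add the fact $(c,B,\eta_c)$. From now on, all markings $\preceq y+c$ are active.
- **($\wedge$)** Given $(m,B\wedge C,\eta)$, add $(m,B,\eta)$ and $(m,C,\eta)$.
- **($\vee$)** Given $(m,B\vee C,\eta)$, add one of these two facts.
- **($\forall$)** Given $(m,\forall xB,\eta)$, add $(m,B,\eta[x\mapsto z])$ for an unused name $z$.
- **($\exists$)** Given $(m,\exists xB,\eta)$, add $(m,B,\eta[x\mapsto s])$, where $s$ is either a name of $\eta$ or a new constant of rank $\mathrm{rk}(m)$.
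- **($\otimes$)** Given $(m,B\otimes C,\eta)$, create a transition $\tau$ with input $m$ and outputs of rank $\mathrm{rk}(m)$ and weights $|B|$ and $|C|$. Add $(\tau_0,B,\eta)$ and $(\tau_1,C,\eta)$.
- **($\multimap$)** Given $(m,B\multimap C,\eta)$, a marking $y$ with $m+y$ active, and a $y$-specialisation $\theta$ of $\eta$, add $(m+y,C,\theta)$.

In every fact $(m,A,\eta)$, the marking $m$ is active and $w(m)\ge|A|$. In (src) we have

$$\mathrm{ht}(y+c)+|C|=\mathrm{ht}(y)+|A|.\tag{2}$$

Thus active markings have height at most $n$. A tableau is *saturated* if no rule other than $(\multimap)$ can still be applied.

**Definition 7.** In a saturated tableau, let $y$ be active and let $A$ be positive, with $\mathrm{ht}(y)+|A|\le n$. We define when $y$ *refutes* $(A,\eta)$ by recursion on $A$:

- for atomic $A$: there is no fact $(m,P,\zeta)$ with $m\approx y$ such that $A[\eta]$ results from $P[\zeta]$ by substituting names or constants for names;
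- for $B\otimes C$: whenever $y\approx y_1+y_2$, either $y_1$ refutes $(B,\eta)$ or $y_2$ refutes $(C,\eta)$;
- for $B\multimap C$: $y+c$ refutes $(C,\eta_c)$ for one of the sources $c$ created for $(\hat y,A,\eta^y)$;
- for $B\wedge C$: $y$ refutes at least one of $(B,\eta)$ and $(C,\eta)$;
- for $B\vee C$: $y$ refutes both of them;
- for $\forall xB$: $y$ refutes $(B,\eta[x\mapsto z])$ for an unused name $z$;
- for $\exists xB$: $y$ refutes $(B,\eta[x\mapsto s])$ for all names and constants $s$.

A saturated tableau is *open* if $0$ refutes $S$ and, for all data $(m,B\multimap C,\eta)$, $y$, $\theta$ of the rule $(\multimap)$, either $y$ refutes $(B,\theta)$ or $(m+y,C,\theta)$ is a fact.

By (1) and (2), the height condition holds wherever refutation is mentioned in this definition.

We next embed markings into a free commutative monoid. A *cell* is a pair $(c,\omega)$, where $c$ is a source and $\omega$ maps the set of transitions to $\{0,1\}$. Put $\varphi(c)=\sum_\omega(c,\omega)$. Let $\varphi(\tau_i)$ be the part of $\varphi(in(\tau))$ with $\omega(\tau)=i$, and extend $\varphi$ additively. A marking $m$ *involves* $c$ if $\varphi(m)$ contains a cell of $c$. A transition involves $c$ if its input does.

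The *history* of a source is empty. The history of $\tau_i$ consists of $\tau$ and the history of $in(\tau)$. The history of a marking is the union of the histories of its places. *Flipping* $\tau$ changes the bit $\omega(\tau)$ in every cell.

If $\tau$ is not in the history of $m$, then $\varphi(m)$ is invariant under flipping $\tau$. In particular, both outputs of $\tau$ involve the same sources as $in(\tau)$. It follows that $m$ involves every source involved by a transition in its history, and that $\mathrm{rk}(m)$ is the largest rank of a source involved by $m$.

**Lemma 8.** *In any tableau, the following hold.*

1. *$\varphi(m)\le\varphi(m')$ iff $m\preceq m'$, and $\varphi(m)=\varphi(m')$ iff $m\approx m'$.*
2. *Let $c$ be created for $y$ and let $m\preceq y+c$. Then either $m\preceq y$, or $m$ involves $c$ and has rank $\mathrm{rk}(c)$.*
3. *Constants in $\mathrm{Vis}(y)$ have rank at most $\mathrm{rk}(y)$. If $c$ is created for $y$, then constants in $\mathrm{Vis}(y+c)\setminus\mathrm{Vis}(y)$ have rank $\mathrm{rk}(c)$.*

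**Lemma 9.** *The numbers of facts, active markings and rule applications in any tableau are at most $2^{2^{O(n\log n)}}$. If $S$ is propositional, they are at most $2^{O(n^4)}$.*

These lemmas are proved in Appendices A.1 and A.2.

### 4.2 From Monoid Models to Tableaux

**Lemma 10.** *If $S$ is false in an $S$-uniform monoid model, then it has an open tableau. For tame $S$, any monoid model suffices.*

*Proof.* Adjoin an absorbing element $\infty$ to the monoid and put it into every atom. By induction, this adds $\infty$ to the value of every formula and changes nothing else. So the model remains $S$-uniform, and $S$ remains false.

We build a tableau together with an interpretation $\rho$ of places in the monoid and of constants in $D$, maintaining $\rho(\tau_0)+\rho(\tau_1)=\rho(in(\tau))$. Say that a triple $(m,A,\eta)$ *holds* if $\rho(m)\in[\![A[\rho\eta]]\!]$ for all values of the names of $\eta$. We keep all facts holding.

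Consider (src). If $(y,B\multimap C,\eta)$ does not hold, there are values of the names and an element $a\in[\![B]\!]$ with $\rho(y)+a\notin[\![C]\!]$ for these values. Interpret both sources by $a$, and the new constants by these values. Otherwise, interpret both sources by $\infty$ and the new constants arbitrarily.

The rules $(\wedge)$ and $(\forall)$ preserve holding. For $(\otimes)$, $(\vee)$ and $(\exists)$, uniformity supplies suitable choices and interpretations. We apply $(\multimap)$ whenever $(y,B,\theta)$ holds; then the new fact holds too. By Lemma 9, this process ends, and it ends in a saturated tableau.

If $S$ is tame, then by induction names occur in facts only as values of variables bound by a negative $\forall$. So $(\otimes)$, $(\vee)$ and $(\exists)$ are applied only to facts without names, and uniformity is not needed.

We claim that *if $(y,A,\eta^y)$ does not hold, then $y$ refutes $(A,\eta)$*, whenever refutation is defined. We use induction on $A$.

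- Let $A$ be atomic, and suppose a fact $(m,P,\zeta)$ prevents refutation. Its constants are visible at $y$, so $A[\eta^y]$ also results from $P[\zeta]$ by substituting for names. Hence $(y,A,\eta^y)$ holds.
- Let $A=B\otimes C$, and suppose $y\approx y_1+y_2$ prevents refutation. By induction, $(y_1,B,\eta^{y_1})$ and $(y_2,C,\eta^{y_2})$ hold. Since $\mathrm{Vis}(y_i)\subseteq\mathrm{Vis}(y)$, these triples also hold with $\eta^y$. Hence $(y,A,\eta^y)$ holds.
- Let $A=B\multimap C$, and suppose $(y,A,\eta^y)$ does not hold. For the sources $c$ created for $(\hat y,A,\eta^y)$, the triple $(y+c,C,\eta_c)$ does not hold. It still fails when some constants are replaced by names, so the induction hypothesis applies.
- For $\wedge,\vee,\forall,\exists$, the contrapositive follows at once from the induction hypothesis.

By the claim, $0$ refutes $S$. If $y$ does not refute $(B,\theta)$ for some data of $(\multimap)$, then $(y,B,\theta^y)$ holds. Then $(y,B,\theta)$ holds too, and the rule was applied. So the tableau is open. ∎

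### 4.3 From Tableaux to Hypergraph Languages

It is convenient to set aside internal nodes and nodes with several names. An *edge* over $T$ is a pair $(a,f)$ with $a\in T$ and $f:\mathrm{type}(a)\to\mathrm{Var}$. A *bag* is a finite multiset of edges. A substitution $g$ acts on bags by replacing each $f$ with $g\circ f$.

A *bag model* assigns a set $U(P)$ of bags to each atom $P$ so that $gU(P)\subseteq U(P[g])$. It is extended to all formulae as in Definition 1, with multiset sum for $\otimes$, except that

$$U(A\multimap B)=\{t\mid gt+t'\in U(B[g])\text{ for all substitutions }g\text{ and all }t'\in U(A[g])\}.$$

**Lemma 11.** *In a bag model, $gU(A)\subseteq U(A[g])$ for all $A$. Moreover, there is a hypergraph language model over the same alphabet such that, for closed $A$, we have $K_0\in u(A)$ iff the empty bag belongs to $U(A)$.*

The proof is in Appendix A.3. Now fix an open tableau. We construct a bag model in which $S$ is false. Identify the constants with some variables, and the names with all remaining variables.

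**Instances.** Give a cell $(c,\omega)$ the type

$$\mathrm{Sel}(c)=\{(k,x)\mid k\text{ a constant},\ \mathrm{rk}(k)\le\mathrm{rk}(c),\ x\in X\},$$

where these pairs are regarded as selectors. A *plain bag* is a bag over cells. Its *skeleton* is the multiset of its cells. It *pins* a variable $v$ to a constant $k$ if one of its edges attaches some selector $(k,x)$ to $v$.

An *instance* of a source $c$ is a plain bag $\sum_\omega((c,\omega),f)$, with a single function $f$. An instance of $\tau_i$ is the part with $\omega(\tau)=i$ of an instance of $in(\tau)$. An instance of a marking is a sum of instances of its places.

An instance of $m$ has skeleton $\varphi(m)$. It is invariant under flipping any transition outside the history of $m$. Consequently, the two halves of an instance of $in(\tau)$ have the same pins as the whole. Substitutions map instances of $m$ to instances of $m$.

An instance of $y$ is *standard* if each of its selectors $(k,x)$ with $k\in\mathrm{Vis}(y)$ is attached to $k$. A map $\alpha:\mathrm{FVar}(A)\to\mathrm{Var}$ *matches* an environment $\eta$ *at* a plain bag $b$ if

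- $b$ pins $\alpha(x)$ to $\eta(x)$ whenever $\eta(x)$ is a constant, and
- $\alpha(x)=\alpha(x')$ whenever $\eta(x)$ and $\eta(x')$ are the same name.

**Colours.** Let $\Lambda$ be the number of active markings. Put $N=4\Lambda$ and $Q=N^{2n}$. Our alphabet consists of $Q$ *coloured* copies of each cell. A bag over it is thus a tuple $t=(t^1,\dots,t^Q)$ of plain bags. For a plain bag $b$, write $b^*=(b,\dots,b)$.

Let $G$ be active. A set $J$ of colours is *$G$-clean for $t$* if

- the skeleton of $t^i$ is at most $\varphi(G)$ for each $i\in J$, and
- $\sum_{i\in J}t^i$ pins no variable to two different constants of $\mathrm{Vis}(G)$.

A set is clean iff all its subsets of size at most two are clean. Let $\delta(t,G)$ be the least number of colours outside a $G$-clean set. Adding edges or applying a substitution cannot decrease $\delta(t,G)$. Put

$$\lambda(G,j)=N^{\,n-\mathrm{ht}(G)+j}.$$

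For $j\ge0$, call $t$ *$j$-far* if $\delta(t,G)\ge\lambda(G,j)$ for all active $G$. Note that $\lambda(G,j)\le Q$ for $j\le n$.

**Lemma 12.** *Every $(j+1)$-far bag is a sum of two $j$-far bags.*

*Proof.* Let $t$ be $(j+1)$-far. List the active markings $G_1,\dots,G_\Lambda$ so that the numbers $\lambda_l=\lambda(G_l,j)$ are nondecreasing. For $l=1,\dots,\Lambda$ in turn, choose $2\lambda_l$ sets of at most two colours that are not $G_l$-clean, keeping all chosen sets disjoint.

This is possible. Before each choice at stage $l$, fewer than $4\Lambda\lambda_l=N\lambda_l\le\delta(t,G_l)$ colours have been used, so the set of unused colours is not $G_l$-clean.

Put into the first summand all edges whose colours lie in the first $\lambda_l$ sets of some stage $l$. Put all other edges into the second summand. For each summand and each $l$, a $G_l$-clean set must omit a colour from each of $\lambda_l$ disjoint sets. ∎

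**The model.** For an atom $P$, let $U(P)$ consist of

- all $0$-far bags, and
- all bags $b^*$ for which there are a fact $(m,A,\eta)$ and a map $\alpha$ such that $b$ is an instance of $m$, $\alpha$ matches $\eta$ at $b$, and $A[\alpha]=P$.

Both parts are preserved by substitutions, so this is a bag model.

**Lemma 13.** *Every $|A|$-far bag belongs to $U(A)$.*

*Proof.* By induction on $|A|$. For $\otimes$, use Lemma 12. For $\multimap$, use the fact that farness is preserved by substitution and by adding edges. The other cases are immediate. ∎

**Lemma 14.** *Let $A$ be a subformula of $S$ and let $\alpha:\mathrm{FVar}(A)\to\mathrm{Var}$.*

1. *If $(m,A,\eta)$ is a fact, $b$ is an instance of $m$, and $\alpha$ matches $\eta$ at $b$, then $b^*\in U(A[\alpha])$.*
2. *Let $A$ be positive and $G$ active, with $\mathrm{ht}(G)+|A|\le n$. If $t\in U(A[\alpha])$ and $\delta(t,G)<\lambda(G,-|A|)$, then $t=b^*$ for an instance $b$ of some marking.*
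3. *If $y$ refutes $(A,\alpha)$ and $b$ is a standard instance of $y$, then $b^*\notin U(A[\alpha])$.*

This is the central lemma, and its proof is in Appendix A.4. The idea is as follows. Suppose that an instance of a fact for $B\multimap C$ is added to some $t\in U(B)$. If the sum is far, it belongs to $U(C)$ by Lemma 13. If it is close to an active marking, then $t$ is close to a marking of much smaller height. Statement 2 then shows that $t$ is an exact instance, which the tableau has already dealt with.

The empty bag is a standard instance of $0$, and $0$ refutes $S$. By Lemmas 14 and 11, $S$ is false in a hypergraph language model over a finite alphabet. This completes the proof of Theorem 6.

## 5 Complexity of Validity

**Theorem 15.** *Validity of MILL1 sequents in hypergraph language models is co2NEXPTIME-complete. The upper bound also holds for sequents with $\wedge$ and $\vee$.*

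For the upper bound, guess a sequence of rule applications of the length allowed by Lemma 9, and check that the resulting tableau is open. The relations $\approx$ and $\preceq$ on active markings can be computed using normal forms. Refutation is computed by recursion on subformulae, and there are at most doubly exponentially many triples $(y,A,\eta)$ up to renaming. So non-validity is in 2NEXPTIME by Theorem 6.

For the lower bound, we simulate a simple kind of database program. A *program* has steps $1,\dots,L$. Step $i$ computes a relation $R_i$ from $R_{i-1}$, and $R_0$ and $R_L$ are nullary. There are two kinds of steps.

- A *view* is a finite nonempty set of rules $R_i(\vec s_0)\leftarrow R_{i-1}(\vec s_1),\dots,R_{i-1}(\vec s_d)$, whose arguments are variables and program constants. By repeating atoms, we assume that $d\ge1$ is the same for all rules of the view.
- A *choice of width $r\ge0$* increases the arity by $r+1$.

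A *run* over a set $D$ interprets the program constants and the relations so that $R_0$ is true and all rules hold. In addition, for each choice step and each $\vec a\in R_{i-1}$, there must be a function $\chi_{\vec a}:D^r\to D$, either constant or a projection, such that $(\vec a,\vec z,\chi_{\vec a}(\vec z))\in R_i$ for all $\vec z$. The run is *strict* if $D$ is infinite and, at each choice step, $R_{i-1}$ is finite and $R_i$ contains no other tuples.

**Lemma 16.** *From a program one can compute in polynomial time a MILL1 sequent that is valid if $R_L$ is true in all runs, and is not valid if $R_L$ is false in some strict run.*

*Proof.* Program constants become free variables of the sequent. We use two abbreviations, each occurrence of which has its own new predicate symbol $row$ or $e$. The first is

$$[\vec s\in\vec s_1,\dots,\vec s_d]\;:=\;row(\vec s_1)\multimap\dots\multimap row(\vec s_d)\multimap\big(row(\vec s)\otimes\underbrace{\exists\vec w\,row(\vec w)\otimes\dots\otimes\exists\vec w\,row(\vec w)}_{d-1}\big).$$

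The second, with $\vec z=z_1,\dots,z_{d-1}$, is

$$
\begin{aligned}
R[\vec s_1,\dots,\vec s_d]\;:=\;(\forall\vec z\,\exists y\,e(\vec z,y))\multimap\exists y\,\forall\vec z\,\exists y'\,\exists\vec x\,\big(&e(\vec z,y')\otimes R(\vec x)\otimes{}\\
&[(y',\vec x)\in(z_1,\vec s_1),\dots,(z_{d-1},\vec s_{d-1}),(y,\vec s_d)]\big).
\end{aligned}
$$

They simulate a disjunction of equalities and the additive conjunction of the atoms $R(\vec s_j)$, respectively.

If step $i$ is a view, let $\vec v$ list the variables of its rules and let $\vec\sigma_1,\dots,\vec\sigma_q$ be the tuples $(\vec s_0,\dots,\vec s_d)$ of its rules. Put

$$F_i:=\forall\vec v\,\forall\vec x_0\dots\forall\vec x_d\,\big([(\vec x_0,\dots,\vec x_d)\in\vec\sigma_1,\dots,\vec\sigma_q]\multimap R_{i-1}[\vec x_1,\dots,\vec x_d]\multimap R_i(\vec x_0)\big).$$

If step $i$ is a choice of width $r$, put

$$F_i:=\forall\vec x\,\big(R_{i-1}(\vec x)\multimap\forall z_1\dots\forall z_r\,\exists y\,R_i(\vec x,\vec z,y)\big).$$

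The sequent is $R_0,F_1,\dots,F_L\vdash R_L$.

*From a uniform model to a run.* In any monoid model, $0\in[\![\,[\vec s\in\vec s_1,\dots,\vec s_d]\,]\!]$ whenever $\vec s$ equals some $\vec s_j$. In a uniform model we also have

$$\textstyle\bigcap_j[\![R(\vec s_j)]\!]\subseteq[\![R[\vec s_1,\dots,\vec s_d]]\!].$$

Indeed, an element of $[\![\forall\vec z\exists y\,e(\vec z,y)]\!]$ lies in some $[\![\forall\vec z\,e(\vec z,z_j)]\!]$ or in some $[\![\forall\vec z\,e(\vec z,\kappa)]\!]$ with $\kappa\in D$. In the first case, use the $j$-th listed tuple. In the second, take $y=\kappa$ and use the last one.

Now take $g_0\in[\![R_0]\!]$ and $g_i\in[\![F_i]\!]$. Declare $R_i(\vec a)$ true iff $g_0+\dots+g_i\in[\![R_i(\vec a)]\!]$. The rules hold by the two observations above, and the choice conditions hold by uniformity. So this is a run. If $R_L$ is true in all runs, the sequent is therefore true in all uniform models.

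*From a strict run to a countermodel.* Take a strict run over $D$ in which $R_L$ is false, and fix $\kappa\in D$. Let $M$ be the free commutative monoid on the following generators:

- $g_0,\dots,g_L$;
- one generator for each atom $row(\vec a)$ with parameters;
- $I_1,\dots,I_d$ for each symbol $e$ of arity $d$.

Interpret $row(\vec a)$ by the singleton of its generator. Interpret $R_i(\vec a)$ by $\{g_0+\dots+g_i\}$ if it is true in the run, and by $\emptyset$ otherwise. Let $[\![e(\vec a,a')]\!]$ contain $I_j$ for those $j<d$ with $a'=a_j$, and also $I_d$ if $a'=\kappa$.

Counting generators shows that $[\vec s\in\vec s_1,\dots,\vec s_d]$ denotes $\{0\}$ if $\vec s$ is among the listed tuples, and $\emptyset$ otherwise.

Next, let $m\in[\![R[\vec s_1,\dots,\vec s_d]]\!]$ and $j\le d$. The generator $I_j$ belongs to the antecedent of this implication, so $m+I_j$ belongs to its succedent. Take a witness $y$, and choose $\vec z$ pairwise distinct and different from $y$ and $\kappa$. Then $m+I_j=I_l+m'$ with $I_l\in[\![e(\vec z,y')]\!]$ and $m'\in[\![R(\vec x)]\!]$. Since $m'$ contains no generator $I_j$, we get $l=j$ and $m'=m$. If $j<d$, then $y'=z_j$; if $j=d$, then $y'=\kappa$. In both cases only the $j$-th listed tuple can be equal to $(y',\vec x)$. Hence $m\in[\![R(\vec s_j)]\!]$.

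It follows that $g_i\in[\![F_i]\!]$ for all $i$, so the sequent is false in this model.

It remains to check $S$-uniformity. There is no negative $\otimes$, and the negative existential subformulae are $\exists y\,e(\vec z,y)$ and $\exists y\,R_i(\vec x,\vec z,y)$. For the former, $I_j$ has the uniform witness $z_j$ or $\kappa$. For the latter, suppose that a universally quantified variable is substituted at a position of $\vec x$. Then the value is empty, since $R_{i-1}$ is finite and $D$ is infinite. Otherwise $\vec x$ is a tuple $\vec a$ of parameters, and $\chi_{\vec a}$ provides a uniform witness. By Theorem 6, the sequent is not valid. ∎

*Proof of the lower bound in Theorem 15.* We use the following tiling problem. The input consists of tiles $1,\dots,r$ with $r\ge2$, horizontal and vertical compatibility relations, and a word $w_0\dots w_{\ell-1}$ of tiles with $\ell\ge1$. The question is whether the square of side $2^{2^\ell}$ has a tiling whose bottom row begins with this word. This is 2NEXPTIME-complete by the standard encoding of Turing machine computations as tilings (see [1, Section 6.1]).

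We store several relations in each $R_i$ by using the first entry as a tag and padding with a constant. When a choice step has lengthened the tuples, rule bodies match irrelevant entries with dummy variables.

The first view creates $num(0)$, $num(1)$, $first(0)$, $last(1)$ and $succ(0,1)$. There follow $\ell$ rounds that square the length of this chain, as in [4]. Each round has three steps. The first is a view that copies these four relations and adds $pair(x,y)\leftarrow num(x),num(y)$. The second is a choice of width $0$, which yields tuples $pair(x,y,k)$. The third is the view

$$
\begin{aligned}
num(k)&\leftarrow pair(x,y,k);\\
first(k)&\leftarrow pair(x,x,k),\,first(x);\\
last(k)&\leftarrow pair(x,x,k),\,last(x);\\
succ(k,k')&\leftarrow pair(x,y,k),\,pair(x,y',k'),\,succ(y,y');\\
succ(k,k')&\leftarrow pair(x,y,k),\,pair(x',y',k'),\,succ(x,x'),\,last(y),\,first(y').
\end{aligned}
$$

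By induction, after $\ell$ rounds every run contains a $succ$-chain of $2^{2^\ell}$ elements of $num$, not necessarily distinct, leading from $first$ to $last$. Suppose the program constants are distinct, the relations are least possible, and the choices return distinct new values. Then the four relations describe exactly such a chain, and its elements are distinct.

Next comes a view that copies $first$ and $succ$ and forms all pairs again. It is followed by a choice of width $r$, which yields tuples $pair(x,y,z_1,\dots,z_r,k)$. Let $T_j(x,y)$ abbreviate the two atoms

$$pair(x,y,0,\dots,k,\dots,0,k),\qquad pair(x,y,1,\dots,k,\dots,1,k),$$

where $k$ is a new variable standing at the $j$-th of the $r$ positions. If the function chosen for $(x,y)$ is constant, then every $T_j(x,y)$ is satisfiable. If it is the $j$-th projection, then $T_j(x,y)$ is satisfiable. In the latter case no other $T_{j'}(x,y)$ is, provided that the run is strict and $0\neq1$.

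The last view derives $R_L$ from each of the following bodies:

- $succ(x,x'),T_j(x,y),T_{j'}(x',y)$, for horizontally incompatible $j,j'$;
- $succ(y,y'),T_j(x,y),T_{j'}(x,y')$, for vertically incompatible $j,j'$;
- $first(x_0),succ(x_0,x_1),\dots,succ(x_{i-1},x_i),T_j(x_i,x_0)$, for $i<\ell$ and $j\ne w_i$.

Suppose there is no tiling. In any run, assign to each cell of the square a tile $j$ for which $T_j$ is satisfiable. Some constraint is violated, so $R_L$ is true. Conversely, suppose there is a tiling. Take the exact chain described above, and choose for each cell the projection given by its tile. This yields a strict run in which $R_L$ is false. The program has polynomial size, so Lemma 16 completes the reduction. ∎

**Corollary 17.** *No proof system with polynomial-time checkable proofs derives exactly the valid MILL1 sequents by proofs of size $2^{n^{O(1)}}$.*

*Proof.* Otherwise co2NEXPTIME ⊆ NEXPTIME. Then 2NEXPTIME ⊆ coNEXPTIME ⊆ 2EXPTIME ⊆ co2NEXPTIME ⊆ NEXPTIME, contrary to the nondeterministic time hierarchy theorem. ∎

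## 6 Complete Fragments

For tame sequents, Theorem 6 reduces completeness to a question about arbitrary monoids. The next lemma is a first-order commutative version of Buszkowski's theorem on powersets of semigroups [3]. We prove it in Appendix A.5 by a chain of conservative extensions, a method taken from [15].

**Lemma 18.** *A MILL1 sequent that is true in all monoid models is derivable.*

**Theorem 19.** *A tame MILL1 sequent is valid in hypergraph language models if and only if it is derivable. The fragment of MILL1 with a set of connectives $\mathcal C\subseteq\{\otimes,\multimap,\forall,\exists\}$ is complete for these models if and only if $\mathcal C\subseteq\{\multimap,\forall\}$ or $\mathcal C\subseteq\{\otimes,\multimap,\exists\}$.*

*Proof.* The first statement follows from soundness, Theorem 6 and Lemma 18. Sequents of the two listed fragments are tame: the first has no $\otimes$ or $\exists$, and the second has no negative $\forall$. Every other $\mathcal C$ contains $\{\otimes,\forall\}$ or $\{\exists,\forall\}$, and Example 5 applies. ∎

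The case $\{\multimap,\forall\}$ is the theorem of [16]. Our proof also shows that its countermodels can be taken over a finite alphabet and defined on all formulae.

**Corollary 20.** *A propositional sequent in $\otimes,\multimap,\wedge,\vee$ is true in all models over the monoids $\mathbb N^k$ if and only if it is true in all monoid models. This property is decidable in coNEXPTIME. For sequents in $\otimes,\multimap$, it is equivalent to derivability in multiplicative intuitionistic linear logic.*

*Proof.* Propositional sequents are tame. For them, all labels in Section 4.3 have empty type. So the bags form a monoid $\mathbb N^k$ on which substitutions act trivially, and the bag model is a monoid model. Now apply Lemmas 10 and 14 for the equivalence, Lemma 9 for the complexity bound, and Lemma 18 for the last statement. ∎

## 7 Conclusion

Hypergraph language models have a decidable logic that is strictly stronger, and much harder, than MILL1. The difference has a single cause. A hypergraph mentions finitely many variables, so its decompositions and witnesses can be chosen uniformly for all the others. Where this uniformity has nothing to act on, MILL1 is complete, and product causes no obstruction.

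Some questions remain. Our calculus is labelled, and it would be interesting to have a label-free calculus for the same logic. We have not treated the unit and the exponential. The results of [9, 11] suggest that decidability is lost there. Finally, the tableau construction treats hypergraphs essentially as multisets of hyperedges. One may ask what happens when $\exists$ is instead interpreted by making an external node internal, so that connectivity becomes visible to the logic.

## References

1. E. Börger, E. Grädel, Y. Gurevich. *The Classical Decision Problem*. Springer, 1997.
2. W. Buszkowski. Compatibility of a categorial grammar with an associated category system. *Z. Math. Logik Grundlagen Math.* 28, 1982.
3. W. Buszkowski. Completeness results for Lambek syntactic calculus. *Z. Math. Logik Grundlagen Math.* 32, 1986.
4. A. Calì, G. Gottlob, A. Pieris. Towards more expressive ontology languages: the query answering problem. *Artificial Intelligence* 193, 2012.
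5. B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic*. Cambridge University Press, 2012.
6. M. Gabbay, A. Pitts. A new approach to abstract syntax with variable binding. *Formal Aspects of Computing* 13, 2002.
7. N. Galatos, P. Jipsen, S. B. Knudstorp, R. Ramanayake. The logic of bunched implications is undecidable. arXiv:2603.01595, 2026.
8. D. Galmiche, D. Méry, D. Pym. The semantics of BI and resource tableaux. *Math. Structures Comput. Sci.* 15, 2005.
9. M. Kanovich, S. Kuznetsov, A. Scedrov. Language models for some extensions of the Lambek calculus. arXiv:2008.00070, 2020.
10. Y. Lafont. The finite model property for various fragments of linear logic. *J. Symbolic Logic* 62, 1997.
11. D. Larchey-Wendling, D. Galmiche. The undecidability of Boolean BI through phase semantics. *LICS*, 2010.
12. R. Moot. Extended Lambek calculi and first-order linear logic. In *Categories and Types in Logic, Language, and Physics*, Springer, 2014. arXiv:1305.6238.
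13. R. Moot. Type-logical grammars and formal languages. arXiv:2611.12618, 2026.
14. R. Moot, M. Piazza. Linguistic applications of first order intuitionistic linear logic. *J. Logic Lang. Inform.* 10, 2001.
15. M. Pentus. Models for the Lambek calculus. *Ann. Pure Appl. Logic* 75, 1995.
16. T. Pshenitsyn. First-order intuitionistic linear logic and hypergraph languages. *ICALP*, LIPIcs 334, 2025.

## A Proofs

### A.1 Proof of Lemma 8

*Statement 1.* The "if" parts follow from $\varphi(\tau_0)+\varphi(\tau_1)=\varphi(in(\tau))$.

Suppose $\varphi(m)\le\varphi(m')$. We may normalise both markings and cancel their common places. We use induction on the newest transition $\tau$ having an output in $m+m'$. If there is none, the claim is clear. Otherwise, the images under $\varphi$ of $in(\tau)$ and of all places of $m+m'$ other than $\tau_0,\tau_1$ are invariant under flipping $\tau$. Let $r$ and $r'$ be $m$ and $m'$ without the outputs of $\tau$.

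If $m=r+a\tau_i$ with $a>0$, then $\tau_i$ does not occur in $m'$. Comparing cells with $\omega(\tau)=i$ and using invariance, we get $\varphi(r+a\cdot in(\tau))\le\varphi(r')$. By induction, $m\preceq r+a\cdot in(\tau)\preceq r'\preceq m'$.

Otherwise $m=r$ and $m'=r'+a\tau_i$. Comparing cells with $\omega(\tau)=1-i$, we get $\varphi(m)\le\varphi(r')$. So $m\preceq r'\preceq m'$.

Finally, if $\varphi(m)=\varphi(m')$, then $m+m''\approx m'$ with $\varphi(m'')=0$. Every place has a nonzero image, so $m''=0$.

*Statement 2.* If $m$ does not involve $c$, then $\varphi(m)\le\varphi(y)$, so $m\preceq y$. Otherwise $\mathrm{rk}(c)\le\mathrm{rk}(m)\le\mathrm{rk}(y+c)=\mathrm{rk}(c)$.

*Statement 3.* By induction on the order of creation, the constants of a fact $(m,A,\eta)$ have rank at most $\mathrm{rk}(m)$. This gives the first assertion.

For the second, we show by the same induction that each constant of a fact $(m,A,\eta)$ with $m\preceq y+c$ lies in $\mathrm{Vis}(y)$ or has rank $\mathrm{rk}(c)$. This is clear if $m\preceq y$. So let $m$ involve $c$ and have rank $\mathrm{rk}(c)$, and consider the rule that created the fact.

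- For (src), we have $m=c$, and the claim holds by construction.
- For $(\wedge),(\vee),(\forall),(\exists)$, the premise has the same marking, and a new constant has rank $\mathrm{rk}(m)$.
- For $(\multimap)$, all constants come from earlier facts with markings $\preceq m$.
- For $(\otimes)$, we have $m=\tau_i$ with $\tau$ newer than $c$. So $\varphi(y+c)$ is invariant under flipping $\tau$. Hence $\varphi(\tau_i)\le\varphi(y+c)$ implies $\varphi(in(\tau))\le\varphi(y+c)$, and the induction hypothesis applies to the premise. ∎

### A.2 Proof of Lemma 9

Fix a tableau. Let $f(j)$ be the largest number of facts with marking $\preceq y$, over active $y$ with $w(\hat y)\le j$. Then $f(0)=0$. Fix an active $y$ with $w(\hat y)\le j$, where $1\le j\le n$, and put $\beta=f(j-1)+2$.

Let $\Gamma\approx y$. It has at most $n$ places. A fact whose marking is a submultiset of $\Gamma$ is obtained from the first fact of a place of $\Gamma$ by fewer than $n$ applications of $(\wedge),(\vee),(\forall),(\exists),(\multimap)$, all inside $\Gamma$. The first four rules add at most two facts each.

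In an application of $(\multimap)$, the argument $y'$ is one of at most $2^n$ submultisets of $\Gamma$. Since the marking of the premise is nonempty, $w(\hat{y'})<j$. Thus $|\mathrm{Vis}(y')|\le nf(j-1)$, and there are at most $(n\beta)^n$ specialisations up to renaming. Hence the number of facts inside $\Gamma$ is at most

$$q=n^2\big(2^n(n\beta)^n\big)^n=\beta^{O(n^3)}.$$

Every $\Gamma\approx y$ is reached from $\hat y$ by at most $n$ replacements of some $in(\tau)$ by $\tau_0+\tau_1$, because each replacement lowers the weight. At each moment at most $q$ transitions are available, since each was created from its own fact. So there are at most $(q+1)^n$ markings $\Gamma\approx y$. Every marking $\preceq y$ is a submultiset of one of them. Therefore

$$f(j)\le q(q+1)^n\le(f(j-1)+2)^{O(n^4)},$$

and $f(n)\le2^{2^{O(n\log n)}}$.

It follows that some $E=2^{2^{O(n\log n)}}$ bounds, for every active $y$, the number of markings $\preceq y$ and the number of facts, sources and rule applications associated with these markings.

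By repeated use of Lemma 8(2), an active marking of rank $r>0$ is $\preceq y+c$ for some source $c$ of rank $r$ created for $y$. Hence there are at most $E$ sources of rank $1$, and at most $E$ times as many sources of rank $r+1$ as of rank $r$. Ranks are at most $n$, so all the totals are $E^{O(n)}$.

In the propositional case there is only one environment. Then $q=2^{O(n^2)}$ and $E=2^{O(n^3)}$. ∎

### A.3 Proof of Lemma 11

The inclusion $gU(A)\subseteq U(A[g])$ is proved by induction on $|A|$. Only $A=\forall xB$ needs comment. Let $t\in U(A)$ and $v\in\mathrm{Var}$. Choose $z$ fresh for $t$ and $A$, and apply to $t\in U(B[z/x])$ the substitution that sends $z$ to $v$ and otherwise agrees with $g$.

Say that $r:\mathrm{Var}\to\mathrm{Var}$ *fits* $H$ if it takes equal values on names of the same node. Then $r$ assigns a variable to each external node. Let $\beta_r(H)$ be the bag obtained in this way from those hyperedges of $H$ whose attachment nodes are all external. Define

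$$u(A)=\{H\mid\beta_r(H)\in U(A[r])\text{ for every }r\text{ that fits }H\}.$$

Choose a surjective $r_H$ that identifies two distinct variables exactly when they name the same node of $H$. Every fitting map has the form $g\circ r_H$, and $\beta_{g\circ r}(H)=g\beta_r(H)$. So it suffices to test $r=r_H$. The statement about $K_0$ is immediate. We verify Definition 1.

*Substitution.* If $r$ fits $sub_g(H)$, then $r\circ g$ fits $H$, and $\beta_r(sub_g(H))=\beta_{r\circ g}(H)$.

*Product.* A map $r$ fits $H_1/\!/H_2$ iff it fits both factors. In that case $\beta_r(H_1/\!/H_2)=\beta_r(H_1)+\beta_r(H_2)$. This gives $u(A)/\!/u(B)\subseteq u(A\otimes B)$.

Conversely, let $\beta_{r_H}(H)=t_1+t_2$ with $t_1\in U(A[r_H])$ and $t_2\in U(B[r_H])$. Let $H_1$ be $H$ without the hyperedges of $t_2$. Let $H_2$ consist of these hyperedges and all external nodes of $H$, with their names. Then $H=H_1/\!/H_2$, and $r_H$ serves as $r_{H_1}$ and $r_{H_2}$. So $H_1\in u(A)$ and $H_2\in u(B)$.

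*Implication.* Additivity of $\beta_r$ gives $u(A\multimap B)/\!/u(A)\subseteq u(B)$.

Conversely, suppose $H/\!/H'\in u(B)$ for all $H'\in u(A)$. Fitting maps are closed under composition with substitutions on the left. So it suffices to show that $\beta_r(H)+t\in U(B[r])$ whenever $r$ fits $H$ and $t\in U(A[r])$.

Let $Y=\mathrm{type}(H)\cup\mathrm{FVar}(A\multimap B)$. By changing $r$ outside $Y$ and adding finitely many variables to $Y$, we may assume that $r(Y)$ contains all variables of $t$. Let $H'$ have the node set $r(Y)$, the hyperedges $t$, and $ext_{H'}=r|_Y$. Every $r'$ that fits $H'$ agrees on $Y$ with some $g\circ r$, so $\beta_{r'}(H')=gt\in U(A[r'])$. Thus $H'\in u(A)$. As $r$ fits $H/\!/H'$, we obtain $\beta_r(H)+t\in U(B[r])$.

*Other connectives.* For $\wedge$ and $\vee$, test with $r_H$. For the quantifiers, test with $r_H$ and use its surjectivity: as $y$ ranges over $\mathrm{Var}$, the formula $A[y/x][r_H]$ ranges over all instances of $(\forall xA)[r_H]$. ∎

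### A.4 Proof of Lemma 14

We prove the three statements simultaneously by induction on $|A|$.

**Statement 1.** The atomic case holds by definition. The cases of $\wedge$, $\vee$ and $\forall$ follow directly from the corresponding rules.

Let $A=\exists xB$, and let the rule have chosen $s$. If $s$ is a name $\eta(x')$, take $\alpha(x')$ as the witness. If $s$ is a new constant, it has rank $\mathrm{rk}(m)$. Since $m$ involves a source of this rank, $b$ pins some variable to $s$, and we take that variable.

Let $A=B\otimes C$, and let $\tau$ be the transition created for the fact. The two halves of $b$ are instances of $\tau_0$ and $\tau_1$ with the same pins as $b$. The induction hypothesis applies to them.

Let $A=B\multimap C$. Instances and matching are preserved by substitutions. So it suffices to show that $b^*+t\in U(C[\alpha])$ for every $t\in U(B[\alpha])$. If $b^*+t$ is $|C|$-far, this follows from Lemma 13. Otherwise there is an active $G$ with

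$$\delta(b^*+t,G)<\lambda(G,|C|)\le Q.$$

Some colour is then $G$-clean, so $\varphi(m)\le\varphi(G)$. By Lemma 8, $G\approx m+G'$ for an active $G'$. Every $G$-clean set for $b^*+t$ is $G'$-clean for $t$. By (1) and $w(m)\ge|B|+|C|+1$, we have $\mathrm{ht}(G')+|B|\le n$ and

$$\delta(t,G')<\lambda(G,|C|)\le\lambda(G',-|B|).$$

By Statement 2 for $B$, we get $t=b_1^*$ for an instance $b_1$ of a marking $y$. The existence of a clean colour now shows two things. First, $m+y\preceq G$, so $m+y$ is active. Second, $b+b_1$ pins no variable to two different constants of $\mathrm{Vis}(G)$.

Let $K\subseteq\mathrm{Vis}(G)$ consist of $\mathrm{Vis}(y)$ and the constants of $\eta$. Define a substitution $g$ as follows. A variable that $b+b_1$ pins to some $k\in K$ is sent to $k$. All other variables are sent injectively to names. Put $\theta=g\circ\alpha$. Since $\alpha$ matches $\eta$ at $b$, the environment $\theta$ is a $y$-specialisation of $\eta$.

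The plain bag $gb_1$ is a standard instance of $y$, and $(gb_1)^*\in U(B[\theta])$ by Lemma 11. By Statement 3 for $B$, the marking $y$ does not refute $(B,\theta)$. Since the tableau is open, $(m+y,C,\theta)$ is a fact. By the definition of $g$, the map $\alpha$ matches $\theta$ at $b+b_1$. Statement 1 for $C$ gives $(b+b_1)^*\in U(C[\alpha])$.

**Statement 2.** If $A$ is atomic, then $t$ is not $0$-far, so it has the required form by the definition of $U$. If $A=B\otimes C$, apply the induction hypothesis to both summands of $t$; their distances from $G$ are at most $\delta(t,G)$. For $\wedge,\vee,\forall,\exists$, the bag $t$ belongs to an instance of an immediate subformula.

Let $A=B\multimap C$. We may assume that $G$ is in normal form. Let $J$ be a largest $G$-clean set for $t$. It is nonempty. Put $t_J=\sum_{i\in J}t^i$.

Define an environment $\eta$ for $A$. If $t_J$ pins $\alpha(x)$ to $k\in\mathrm{Vis}(G)$, put $\eta(x)=k$. Otherwise let $\eta(x)$ be a name, depending injectively on $\alpha(x)$. Let $c_1,c_2$ be the sources created for $(G,A,\eta)$.

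For $c\in\{c_1,c_2\}$, let $b_c$ be the following instance of $c$. For $x\in\mathrm{FVar}(A)$, it attaches the selector $(\eta_c(x),x)$ to $\alpha(x)$; this selector exists by Lemma 8(3). It attaches all other selectors to distinct variables that are fresh for $t$ and $\alpha$. Then $\alpha$ matches $\eta_c$ at $b_c$. By Statement 1, $b_c^*\in U(B[\alpha])$, and hence $t+b_c^*\in U(C[\alpha])$.

We claim that $J$ is $(G+c)$-clean for $t+b_c^*$. The condition on skeletons is clear. The selectors of $t_J$ contain only constants of rank at most $\mathrm{rk}(G)$. By Lemma 8(3), those of them that lie in $\mathrm{Vis}(G+c)$ already lie in $\mathrm{Vis}(G)$. So $t_J$ alone causes no violation. The bag $b_c$ pins each of its variables to one constant. If $t_J$ pins such a variable to some $k\in\mathrm{Vis}(G)$, then $b_c$ pins it to the same $k$, by the choice of $\eta$. This proves the claim. Using (2), we obtain

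$$\delta(t+b_c^*,G+c)\le\delta(t,G)<\lambda(G,-|A|)=\lambda(G+c,-|C|).$$

By Statement 2 for $C$, we have $t=b^*$ for a plain bag $b$, and $b+b_{c_j}$ is an instance of a marking $m_j$ for $j=1,2$. It remains to show that $b$ itself is an instance. This is where the second source is used.

The skeleton of $b$ is at most $\varphi(G)$, so $b$ has no cells of $c_1$. Hence $m_2$ does not involve $c_1$, and no transition involving $c_1$ lies in the history of $m_2$. Therefore $b+b_{c_2}$ is invariant under flipping any such transition. Instances of sources are invariant under all flips, so $b$ and $b+b_{c_1}$ have the same invariance.

Suppose $m_1$ contains an output of a transition involving $c_1$, and let $\tau$ be the newest such transition. No place of $m_1$ other than $\tau_0,\tau_1$ has $\tau$ in its history, since it would be an output of a newer transition involving $c_1$. So the part $e$ of $b+b_{c_1}$ contributed by the outputs of $\tau$ is invariant under flipping $\tau$. On cells with $\omega(\tau)=0$, the bag $e$ agrees with a sum $e_0$ of instances of $in(\tau)$. As $e_0$ is also invariant, $e=e_0$. We may therefore replace the outputs of $\tau$ in $m_1$ by copies of $in(\tau)$, and $b+b_{c_1}$ remains an instance of the new marking.

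Repeating this, we may assume that the only place of $m_1$ involving $c_1$ is $c_1$ itself. Deleting all edges over cells of $c_1$ then shows that $b$ is an instance of the rest of $m_1$.

**Statement 3.** Since $b$ is standard, $\delta(b^*,y)=0$.

Let $A$ be atomic, and suppose $b^*\in U(A[\alpha])$. As $b^*$ is not $0$-far, there are a fact $(m,P,\zeta)$ and a map $\alpha'$ such that $b$ is an instance of $m$, $\alpha'$ matches $\zeta$ at $b$, and $P[\alpha']=A[\alpha]$. By Lemma 8, $m\approx y$. So the constants of $\zeta$ are visible at $y$. Since $b$ is standard, $\alpha'(x)=\zeta(x)$ whenever $\zeta(x)$ is a constant. Thus $A[\alpha]$ results from $P[\zeta]$ by substituting for names, contrary to refutation.

Let $A=B\otimes C$, and suppose $b^*=t_1+t_2$ with $t_1\in U(B[\alpha])$ and $t_2\in U(C[\alpha])$. We have $\delta(t_i,y)=0$. By Statement 2, $t_i=b_i^*$ for instances $b_i$ of markings $y_i$. By Lemma 8, $y\approx y_1+y_2$. Each $b_i$ is a standard instance of $y_i$, because $\mathrm{Vis}(y_i)\subseteq\mathrm{Vis}(y)$. One of the $y_i$ refutes its formula, which contradicts the induction hypothesis.

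Let $A=B\multimap C$, and let $y+c$ refute $(C,\eta_c)$, where $c$ was created for $(\hat y,A,\alpha^y)$. Then $\eta_c=g\circ\alpha$ for a substitution $g$ that fixes $\mathrm{Vis}(y)$ pointwise. Let $b_c$ be the instance of $c$ that attaches every selector $(k,x)$ to $k$. By Statement 1, $b_c^*\in U(B[\eta_c])$.

By Lemma 8(3), constants in $\mathrm{Vis}(y+c)\setminus\mathrm{Vis}(y)$ do not occur in selectors of $b$. Hence $gb+b_c$ is a standard instance of $y+c$. By the induction hypothesis, $(gb+b_c)^*\notin U(C[\eta_c])$. Therefore $b^*\notin U(A[\alpha])$.

The cases of $\wedge,\vee,\forall,\exists$ follow directly from Definition 7 and the induction hypothesis. ∎

### A.5 Proof of Lemma 18

A *quasimodel* is a triple $(M,D,\Vdash)$. Here $M$ is a countable partial commutative monoid in which a sum is $0$ only if both summands are $0$, and $m+m$ is undefined for $m\ne0$. The set $D$ is a nonempty set of variables. The relation $\Vdash$ holds between elements of $M$ and MILL1 formulae with free variables in $D$. We require the following.

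- **(Q1)** $0\Vdash A$ iff $\vdash A$ is derivable.
- **(Q2)** If $m_i\Vdash A_i$ for $i=1,\dots,r$, the sum $\sum m_i$ is defined, and $A_1,\dots,A_r\vdash B$ is derivable, then $\sum m_i\Vdash B$.

Start with $M=\{0\}$ and a one-element $D$. We describe four extension steps. None of them changes sums of old elements, or $\Vdash$ between old elements and old formulae.

1. *Suppose $m\nVdash A\multimap B$.* Add new elements $m'+c$ for $m'\in M$, leaving sums with two copies of $c$ undefined. Put $m'+c\Vdash C$ iff $m'\Vdash A\multimap C$. Condition (Q2) is preserved because at most one summand contains $c$. Now $c\Vdash A$ and $m+c\nVdash B$.

2. *Suppose $m\nVdash\forall xA$.* Add a new variable $k$ to $D$. Let $m'\Vdash C$ hold in the extension iff $m'\Vdash\forall kC$ held before. Condition (Q2) is preserved because $A_1,\dots,A_r\vdash B$ yields $\forall kA_1,\dots,\forall kA_r\vdash\forall kB$. Now $m\nVdash A[k/x]$.

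3. *Suppose $m\Vdash A\otimes B$ and $m\neq0$.* Add elements $m'+e$ and $m'+f$ for all $m'$ such that $m'+m$ is defined. Add elements by collecting their parts in $M$ and using $e+f=m$. A sum is undefined if it has two copies of $e$ or of $f$, or if the result is not one of the listed elements. This is associative because $m+m$ is undefined. Put $m'+e\Vdash C$ iff $m'\Vdash A\multimap C$, and $m'+f\Vdash C$ iff $m'\Vdash B\multimap C$. The only case of (Q2) not as in step 1 has one summand with $e$ and one with $f$. It follows from $m\Vdash A\otimes B$ and the derivable sequent $A\otimes B,\,A\multimap C_1,\,B\multimap C_2\vdash C_1\otimes C_2$. Now $e\Vdash A$, $f\Vdash B$ and $m=e+f$.

4. *Suppose $m\Vdash\exists xA$ and $m\ne0$.* Add a new variable $k$, and write $A'=A[k/x]$. Let $m'\Vdash C$ hold in the extension iff, before the extension, either $m'\Vdash\forall kC$, or $m'=m+m''$ with $m''\Vdash\forall k(A'\multimap C)$. In a defined sum, at most one summand can use the second alternative, so (Q2) is preserved. If $k$ is not free in $C$, then $\exists xA,\forall k(A'\multimap C)\vdash C$ is derivable, so nothing changes for old formulae. Now $m\Vdash A'$.

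All four steps preserve (Q1). For $m=0$, steps 3 and 4 are unnecessary. By cut elimination, derivability of $\vdash A\otimes B$ gives derivability of $\vdash A$ and $\vdash B$. Similarly, derivability of $\vdash\exists xA$ gives a witness, which can be taken in $D$.

Perform countably many steps so that every requirement is eventually treated, and take the union. By (Q2) and the added witnesses, $\Vdash$ satisfies the clauses for $\otimes$, $\forall$ and $\exists$ of a monoid model. Moreover, $m\Vdash A\multimap B$ iff $m+m'\Vdash B$ for all $m'\Vdash A$ such that $m+m'$ is defined.

Adjoin an absorbing element $\infty$ as the value of all undefined sums, and put $[\![A]\!]=\{m\mid m\Vdash A\}\cup\{\infty\}$. This is a monoid model. By (Q1), a closed formula is true in it only if it is derivable. A sequent is derivable whenever its associated closed formula is, which completes the proof. ∎
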